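\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\Mint}{\mathring{M}}
\newcommand{\B}{{\partial M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eH}{\widetilde{\mathcal{H}}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\pg}{\hat{g}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}

\title{Projective and Carrollian geometry across null infinity\\ on Ricci flat manifolds}
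\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the Carrollian geometries at timelike and spatial infinity of a projectively pre-compact Ricci flat manifold are two open pieces of one smooth projective geometry, defined over the whole boundary. The obstruction is carried by a tractor built from the mass aspect. It vanishes for every projectively compact metric, and for every four-dimensional spacetime with compact projective null infinity, whatever its mass; it does not vanish in general. In the projectively compact case, the hypersurface joining the two pieces is Penrose's null infinity. We also prove that a complete vacuum spacetime which is regular along the whole closure of a hyperbolic timelike infinity is Minkowski space.
\end{abstract}

\tableofcontents

\section{Introduction}

A reduction of holonomy cuts a Cartan geometry into curved orbits, each with a geometry of its own \cite{CGH}. If $\pg$ is a projectively compact Ricci flat metric on the interior $\Mint$ of an $n$-manifold with boundary $M$, this mechanism splits the boundary as $\B=\HH_-\sqcup\HH_0\sqcup\HH_+$ \cite{CG16}. In Lorentzian signature the three pieces are timelike, null and spatial infinity. The middle one has one dimension less than Penrose's null infinity $\scri$. For Minkowski space, the missing dimension is supplied by the homogeneous model of \cite{FHPS}: the Poincar\'e group acts on $\R\mathrm{P}^n$ with a fixed point, and, up to antipodal identification, the complement fibres over the boundary,
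\begin{equation}\label{model}
\R\mathrm{P}^n\setminus\{pt\}=\mathrm{Ti}\sqcup\scri\sqcup\mathrm{Spi}\quad\longrightarrow\quad H^{n-1}\sqcup S^{n-2}\sqcup dS^{n-1}.
\end{equation}
Thus $\mathrm{Ti}$, $\scri$ and $\mathrm{Spi}$ form a single projective manifold.

Borthwick and Herfray \cite{BH24} proved that the two open parts of \eqref{model} survive in the curved setting. For projectively compact Ricci flat metrics, they equipped natural line bundles $\eH_\pm\to\HH_\pm$ with projective structures whose holonomy reduces to strong Carrollian geometries \cite{DGHZ}. Their construction stops at $\HH_0$, and they left open the problem of recovering $\scri$ as the projective boundary of $\eH_\pm$. With Chantreau \cite{BCH}, they then allowed a non-zero mass aspect, again away from $\HH_0$. More recently, \v{C}ap and Gover \cite{CG26} introduced \emph{projective pre-compactness}, which allows for mass and makes sense along $\HH_0$, and obtained a projective structure on the unextended boundary $\B$. There are also ambient descriptions in which $\scri$ bounds $\mathrm{Ti}$ or $\mathrm{Spi}$, projective in \cite{BH23,BH26} and conformal in \cite{BGM}; these take a suitably regular higher-dimensional geometry as their starting point.

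To our knowledge, it has not been decided when a given Ricci flat metric produces the whole of \eqref{model}. The answer involves a boundary tractor $m$, which we call the \emph{mass tractor}.

\begin{theo*}
Let $\pg$ be a Ricci flat, projectively pre-compact metric in dimension $n\geq3$. The projective structures of $\eH_+$ and $\eH_-$ are the restrictions of one smooth projective structure on a line bundle over $\B$ if and only if $m$ agrees along $\HH_0$ with a tractor that is parallel to infinite order there. There is then a canonical such bundle $\eH=\eH_-\sqcup\eH_0\sqcup\eH_+$, and its holonomy reduces to the Poincar\'e group. The condition holds
\begin{enumerate}
\item for every projectively compact metric, in all dimensions and signatures;
\item for every Lorentzian metric with $n=4$ and $\HH_0$ compact, whatever its mass.
\end{enumerate}
It fails for an explicit static vacuum metric with $n=4$ and $\HH_0$ non-compact.

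If $m$ vanishes on $\HH_0$, in particular in case 1, then $\eH_0$ is the boundary $\scri$ of a smooth conformal completion of $\pg$.
\end{theo*}

These statements are Theorems \ref{thm:glue}, \ref{thm:four} and \ref{thm:penrose}, together with Section \ref{ssec:examples}. Case 1 extends the main theorem of \cite{BH24} to the whole boundary and solves the problem left open there. Case 2 includes the Kerr metrics.

The strategy is to write the extended tractor connection of \cite{BH24} in gauges given by \emph{position fields}, which, unlike the gauges used there, are regular across $\HH_0$. The connection then has a logarithmic pole along $\B$, with residue $m$. The induced geometry on $\HH_\pm$ has in turn a pole along $\HH_0$, and the question is whether a logarithmic translation, in the sense of \cite{Ash}, removes it.

All our metrics are smooth at $\HH_0$, which excludes gravitational radiation. We do not treat radiating spacetimes; Remark \ref{rem:radiation} explains why no smooth gluing can describe them. It is then natural to ask what regularity along \emph{all} of the boundary entails. Theorems \ref{thm:flat} and \ref{thm:mink} give the following.

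\begin{theo*}
Let $\pg$ be Lorentzian, Ricci flat and projectively pre-compact. If a component of timelike infinity is hyperbolic space and has compact closure, then $\pg$ is flat near this closure. If $\pg$ is also timelike geodesically complete, it is the Minkowski metric. Without any completeness assumption, Minkowski space is the only example for which $M$ is a compact four-manifold with simply connected boundary.
\end{theo*}

This belongs with the rigidity theorems for non-radiating spacetimes of Alexakis--Schlue \cite{AS} and Jia--Yu \cite{JY}. The former give stationarity near infinity, and the latter gives flatness for small data. Here there is no smallness assumption, and the dimension is arbitrary.

Section \ref{sec:review} collects the background. Section \ref{sec:extended} introduces the mass tractor and the extended tractor bundle. The gluing is carried out in Section \ref{sec:boundary} and compared with Penrose's completion in Section \ref{sec:penrose}. Section \ref{sec:rigidity} is devoted to rigidity.

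\section*{Notations}
The manifold $M$ is connected, of dimension $n\geq3$, and ``smooth'' means smooth up to the boundary. We write $\rho$ for a boundary defining function, positive on $\Mint$, and $(\rho,y^i)$ for boundary charts. We abbreviate $\nabla_{\partial_\rho}$ and $\nabla_{\partial_i}$ to $\nabla_\rho$ and $\nabla_i$. Lorentzian signature is $(-,+,\dots,+)$, and $\eta$ is the flat metric. A line bundle may be affine.

\section{Brief review of tractor bundles and projective pre-compactness}\label{sec:review}

\subsection{Basic definitions}

We need projective tractor calculus \cite{BEG} only through a standard recognition principle. Let $N$ be a manifold of dimension $d\geq2$, possibly with boundary. Let $\T\to N$ be a vector bundle of rank $d+1$, with a connection that preserves a volume density and has curvature $F$, and let $X$ be a nowhere vanishing section. We call $(\T,X)$ a \emph{normal pair} if
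\begin{itemize}
\item[(i)] $\xi\mapsto\nabla_\xi X$ induces an isomorphism $TN\to\T/\R X$;
\item[(ii)] $F(\xi,\zeta)X=0$ for all $\xi,\zeta$;
\item[(iii)] for all $\zeta\in TN$ and $t\in\T$, the endomorphism $\nabla_\xi X\mapsto F(\xi,\zeta)t$ of $\T/\R X$ is trace-free.
\end{itemize}
By (i), the formula
\begin{equation}\label{scale}
\nabla_\xi\nabla_\zeta X=\nabla_{D_\xi\zeta}X-P(\xi,\zeta)X
\end{equation}
defines an affine connection $D$ and a tensor $P$. Condition (ii) says that $D$ is torsion-free and $P$ symmetric, and (iii) that $(d-1)P=\Ric^D$. Replacing $X$ by $e^fX$ replaces $D$ by the projectively equivalent connection $D+df$, where $(D+\Upsilon)_\xi\zeta=D_\xi\zeta+\Upsilon(\xi)\zeta+\Upsilon(\zeta)\xi$. Hence $\T$ is the standard tractor bundle, with its normal connection, of the projective structure $[D]$.

\begin{lemm}\label{lem:lift}
Let $(\T,X)$ be a normal pair over $N$. Let $E\to N$ be a vector bundle with connection and $I$ a non-zero parallel section, such that $E/\R I=\T$ as bundles with connection. Assume that the curvature of $E$ annihilates every lift of $X$. Let $\pi:\widetilde N\to N$ be the bundle of lines in $E$ that project onto $\R X$, and let $\widetilde X$ be the tautological lift of $X$ to $\pi^*E$. Then $(\pi^*E,\widetilde X)$ is a normal pair over $\widetilde N$.
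\end{lemm}
\begin{proof}
Locally $\widetilde X=X_1+uI$, where $X_1$ is a fixed lift and $u$ is a fibre coordinate. Then $\nabla_{\partial_u}\widetilde X=I$, so (i) follows from (i) for $\T$. Condition (ii) is the assumption. The curvature is a pullback, so the endomorphism in (iii) annihilates $\partial_u$. Its trace is therefore that of the endomorphism induced on $TN$, which is zero. Finally, $I$ and the volume density of $\T$ give a parallel volume density.
\end{proof}

\subsection{Projective pre-compactness}

An affine connection $\hat\nabla$ on the interior of a manifold with boundary is \emph{projectively compact of order $\alpha$} if $\hat\nabla+\frac{d\rho}{\alpha\rho}$ is smooth. For Ricci flat metrics the order is necessarily $1$ \cite{CG16}.

Let $V\to M$ be the scattering tangent bundle. Its sections are the vector fields $\rho\xi$ with $\xi$ smooth and tangent to $\B$, and it has the local frame
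\[
X=-\rho^2\partial_\rho,\qquad e_i=\rho\,\partial_i .
\]
The boundary value of $X$ depends only on $\rho$, and is multiplied by $e^f$ when $\rho$ is. Over $\Mint$ we have $V=TM$. We write $\theta$ for this identification, viewed as a $V$-valued one-form.

\begin{defi}\label{def:pre}
A Ricci flat metric $\pg$ on $\Mint$ is called \textbf{projectively pre-compact} if it extends to a smooth non-degenerate metric $g$ on $V$ such that, along $\B$,
\begin{equation}\label{straight}
2g(X,e_i)=\partial_i\ell,\qquad\text{where }\ \ell:=g(X,X)|_\B .
\end{equation}
\end{defi}

\v{C}ap and Gover define pre-compactness by a weakening of projective compactness, and prove that Ricci flat pre-compact metrics have this form \cite[Section 3]{CG26}.\footnote{For projectively compact metrics this can also be read off from the parallel tractors $I_A$, $H^{AB}$ of \cite{CG16}. Normalise the canonical tractor $\mathbf X$ by $I(\mathbf X)=\rho$. Then $\nabla(\rho^{-1}\mathbf X)$ identifies the metric and connection of $T\Mint$ with those of $\ker I$, and sends $(X,e_i)$ to the smooth frame $(\mathbf X-\rho\nabla_\rho\mathbf X,\nabla_i\mathbf X)$.} We use nothing else, so we take it as the definition. From now on $\pg$ is such a metric, of signature $(p,q)$.

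Put $\HH_\pm=\{\pm\ell>0\}$ and $\HH_0=\{\ell=0\}$. Since $g$ is non-degenerate, \eqref{straight} shows that $d\ell\neq0$ on $\HH_0$. Thus $\HH_0$ is a smooth hypersurface in $\B$ and its complement is dense. Near $\HH_\pm$, we call $\rho$ \emph{normalised} if $\ell=\pm1$; Definition \ref{def:pre} is then the smooth version of the asymptotic flatness of \cite{AR}.

\begin{lemm}[cf.\ \cite{CG26}]\label{lem:smooth}
The Levi-Civita connection extends to a smooth connection $\nabla$ on $V$, and
\begin{equation}\label{dX}
\nabla_iX=e_i-\rho\nabla_\rho e_i .
\end{equation}
\end{lemm}
\begin{proof}
We have $[X,e_i]=-\rho e_i$ and $[e_i,e_j]=0$. By the Koszul formula, all connection coefficients in this frame are $O(\rho)$, so $\nabla_i$ is smooth. Modulo $O(\rho^2)$, the same formula gives
\[
2g(\nabla_Xe_i,X)=\rho\big(\partial_i\ell-2g(X,e_i)\big),\qquad 2g(\nabla_Xe_i,e_j)=\rho\big(\partial_ig(X,e_j)-\partial_jg(X,e_i)\big).
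\]
Both are $O(\rho^2)$ by \eqref{straight}, and so are the other coefficients of $\nabla_X$, because $\nabla$ is metric. Hence $\nabla_\rho$ is smooth. Equation \eqref{dX} is $d^\nabla\theta(\partial_i,\partial_\rho)=0$.
\end{proof}

\section{The mass tractor and the extended tractor calculus}\label{sec:extended}

\subsection{Position fields}

\begin{defi}
A \textbf{position field} is a vector field $x$ on $\Mint$ such that $x+\rho\partial_\rho$ is a smooth section of $V$ in every boundary chart. We set
\[
Y=\rho x,\qquad \upsilon=\theta-\nabla x .
\]
\end{defi}

The fields $\rho\partial_\rho$ of two charts differ by a section of $V$, so position fields exist by a partition of unity. Any two differ by a smooth section of $V$. The section $Y$ is smooth and equals $X$ on $\B$.

For $x=\rho^{-1}X$, equation \eqref{dX} gives $\upsilon=(\nabla_\rho e_i)\,dy^i-(\nabla_\rho X)\,d\rho/\rho$. Replacing $x$ by $x-w$ adds the smooth form $\nabla w$ to $\upsilon$. Hence, for every position field,
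\begin{equation}\label{pole}
\upsilon=\tilde m\,\frac{d\rho}{\rho}+\upsilon_0
\end{equation}
with $\tilde m$ and $\upsilon_0$ smooth, and the residue $m=\tilde m|_\B$ is independent of all choices. We call it the \textbf{mass tractor}. The pullback $\upsilon^\rho$ of $\upsilon_0$ to $\B$ depends only on $x$ and $\rho$, and
\begin{equation}\label{change}
\upsilon^{e^f\rho}=\upsilon^\rho-m\,df .
\end{equation}
Let $R$ be the curvature of $V$. Let $A$ be the endomorphism of $V|_\B$ given by $AX=0$ and $Ae_i=\nabla_im$.

\begin{prop}\label{prop:identities}
Along $\B$ the following hold.
\begin{enumerate}
\item $(V|_\B,X)$ is a normal pair. It is flat if $n\leq4$.
\item $g(d^\nabla\upsilon^\rho,X)=0$.
\item $g(\nabla m,X)=0$ and $\tr A=0$.
\end{enumerate}
\end{prop}
The normality in the first point is due to \v{C}ap and Gover \cite{CG26}.
\begin{proof}
Since $d^\nabla\theta=0$, we have $d^\nabla\upsilon=-Rx$, that is,
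\begin{equation}\label{bianchi}
\nabla\tilde m\wedge d\rho+\rho\,d^\nabla\upsilon_0=-RY .
\end{equation}
On $\B$ this gives $R(\partial_i,\partial_j)X=0$ and $R(\partial_i,\partial_\rho)X=-\nabla_im$. As $R$ is skew, the second identity gives $g(\nabla m,X)=0$. For the same reason $g(d^\nabla\upsilon,Y)=0$, and evaluating this on $(\partial_i,\partial_j)$ gives the second point.

The Riemann tensor satisfies
\[
R(e_i,e_j)=\rho^2R(\partial_i,\partial_j),\qquad R(e_i,X)=-\rho^3R(\partial_i,\partial_\rho).
\]
So the boundary value of $\rho^{-3}\Ric(X,X)$ is $\tr A$, and that of $\rho^{-2}\Ric(e_j,\cdot)$ is the trace in (iii). Both vanish. Condition (i) is \eqref{dX}, and (ii) was proved above.

Finally, the boundary value of $\rho^{-2}R$ is a Ricci flat algebraic curvature tensor annihilated by $X$. On $\HH_\pm$ it is a tensor on the non-degenerate space $X^\perp$, so it vanishes when $n-1\leq3$.
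\end{proof}

\subsection{The extended tractor connection}

Given a position field, equip $\Tscr=\R\oplus V\oplus\R$ with the connection and metric
\begin{equation}\label{connection}
\nabla(f,v,s)=\big(df-g(\upsilon,v),\ \nabla v+s\upsilon,\ ds\big),\qquad \Phi\big((f,v,s),(f,v,s)\big)=2fs+g(v,v).
\end{equation}
Both $\Phi$ and the null section $I=(1,0,0)$ are parallel. A direct check shows that
\begin{equation}\label{gauge}
G_w(f,v,s)=\big(f+g(w,v)-\tfrac12s\,g(w,w),\ v-sw,\ s\big)
\end{equation}
preserves $\Phi$ and $I$, and intertwines the connections defined by $x$ and $x-w$. Moreover $G_wG_{w'}=G_{w+w'}$. Gluing by these maps makes $\Tscr$ independent of the position field.

Over $\Mint$ we may take $w=x$, which turns $\upsilon$ into $\theta$. Then \eqref{connection} is the conformal tractor connection of $\pg$ in its Ricci flat scale \cite{BEG}. It is also the extended tractor connection of \cite[Theorem 3.1]{BH24} in the metric gauge.

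Let $\pi:\widetilde M\to M$ be the bundle of lines in $\Tscr$ spanned by the vectors
\[
\widetilde X=(u,Y,\rho),\qquad u\in\R .
\]
It does not depend on $x$ or $\rho$.

\begin{prop}\label{prop:bulk}
The metric $\pg$ is projectively compact if and only if $m=0$. In this case the connection of $\Tscr$ is smooth on all of $M$. Moreover $\pi^*\Tscr$ is the normal tractor bundle of a projective structure on $\widetilde M$, for which $\Phi$ and $I$ are parallel.
\end{prop}
\begin{proof}
Let $\T=\Tscr/\R I=V\oplus\R$. Over $\Mint$ we have $\nabla(x,1)=(\theta,0)$. Since $\pg$ is Ricci flat, $(\T,(x,1))$ is a normal pair whose connection \eqref{scale} is the Levi-Civita connection $\hat\nabla$. The section $(Y,\rho)$ therefore defines $\hat\nabla+d\rho/\rho$. Its derivative
\[
W(\zeta)=\big(\nabla_\zeta Y+\rho\upsilon(\zeta),\,d\rho(\zeta)\big)
\]
is smooth and satisfies (i) up to the boundary, while
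\[
\nabla_\xi W(\zeta)=\rho^{-1}d\rho(\xi)\,d\rho(\zeta)\,(\tilde m,0)+\text{smooth terms}.
\]
So $\hat\nabla+d\rho/\rho$ is smooth if and only if $m=cX$ for a function $c$. In that case $0=\tr A=(n-1)c$.

If $m=0$, then $\upsilon$ is smooth, and $(\T,(Y,\rho))$ is a normal pair over $M$ by continuity. With $C=d^\nabla\upsilon=-Rx$, the curvature of \eqref{connection} is
\[
(f,v,s)\mapsto\big(-g(C,v),\,Rv+sC,\,0\big).
\]
It annihilates $(u,Y,\rho)$, so Lemma \ref{lem:lift} applies.
\end{proof}

This extends \cite[Theorem 3.3]{BH24} across $\HH_0$. It also shows that every projectively compact Ricci flat manifold is the quotient of an $(n+1)$-manifold with the holonomy reduction studied in \cite{BH23}.

\section{Projective structure on the whole extended boundary}\label{sec:boundary}

\subsection{Carrollian structure away from null infinity}

For a $V$-valued one-form $\beta$ on an open subset of $\B$, let $E_\beta$ be the bundle $\R\oplus V$ with connection
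\begin{equation}\label{Ebeta}
\nabla(f,v)=\big(df-g(\beta,v),\ \nabla v\big).
\end{equation}
The section $I=(1,0)$ and the degenerate form $g(v,v)$ are parallel. Their common stabiliser is the Poincar\'e group $\R^n\rtimes O(p,q)$. The map $G_w(f,v)=(f+g(w,v),v)$ is an isomorphism $E_\beta\to E_{\beta+\nabla w}$. The curvature of $E_\beta$ sends $(u,X)$ to $(-g(d^\nabla\beta,X),0)$. By Lemma \ref{lem:lift}, whenever
\begin{equation}\label{torsion}
g(d^\nabla\beta,X)=0,
\end{equation}
the bundle of lines spanned by the vectors $(u,X)$ carries a projective structure with tractor bundle $\pi^*E_\beta$.

On $\HH_\pm$ there is a canonical choice of $\beta$, namely the form $\upsilon^\rho$ of a normalised defining function. For an arbitrary $\rho$, equation \eqref{change} gives it as
\begin{equation}\label{beta}
\beta=\upsilon^\rho+m\,\frac{d\ell}{2\ell}.
\end{equation}
From now on $\beta$ denotes this form. It satisfies \eqref{torsion} by Proposition \ref{prop:identities}. We write $\eH_\pm=\widetilde M|_{\HH_\pm}$ for the resulting projective manifolds.

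Let us check that these are the known extended boundaries. The point $(u,X)$ determines the two-jet of the normalised defining function $\rho\,|g(Y,Y)+2u\rho|^{-1/2}$ at its base point, independently of $x$ and $\rho$. So $\eH_\pm$ is the bundle of such two-jets. This is the definition of $\mathrm{Spi}$ and $\mathrm{Ti}$ in \cite{BCH}, and it is equivalent to \cite[Definition 2.1]{BH24}.

Now take $\rho=1/r$ normalised, and use the Beig--Schmidt form \cite{BS}
\[
\pg=\pm\big(1+\rho\,\mathsf s+O(\rho^2)\big)^2dr^2+r^2\big(h_{ij}+\rho\,(k_{ij}-2\mathsf s\,h_{ij})+O(\rho^2)\big)dy^idy^j ,
\]
where $\mathsf s$ is the mass aspect. Choose $x=r\mathbf n$, with $\mathbf n$ the unit normal in the direction of $\partial_r$. Then $g(\beta,X)=0$. The second fundamental form of the level sets of $r$ is $\frac12(1-\rho\mathsf s)(2rh+k-2\mathsf sh)+O(\rho)$, whence $g(\beta(\partial_i),e_j)=\frac12k_{ij}$. With $\Gamma$ the Christoffel symbols of $h$ and $\widetilde X=(u,X)$, we obtain
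\begin{equation}\label{carroll}
\begin{gathered}
\nabla_u\widetilde X=I,\qquad\nabla_i\widetilde X=(0,e_i),\\
\nabla_i(0,e_j)=\Gamma^l_{ij}\,(0,e_l)\mp h_{ij}\widetilde X+\big(\pm u\,h_{ij}-\tfrac12k_{ij}\big)I .
\end{gathered}
\end{equation}
The connection \eqref{scale} of this scale is torsion-free and preserves $h$ and $\partial_u$, so it is a strong Carrollian connection.

When $\mathsf s=0$, \eqref{carroll} is the connection of \cite[Theorem 4.2]{BH24}. Indeed, the coefficient $\upsilon_{ij}$ there is the boundary value of $\rho^{-1}(\pm P_{ij}-\rho^2\pg_{ij})$, where $P=\rho\hat\nabla dr$ is the Schouten tensor of $\hat\nabla+d\rho/\rho$, and this equals $-\frac12k_{ij}$. When $\mathsf s\neq0$, $k_{ij}$ is the tensor used in \cite{BCH}.

\subsection{Extension across null infinity}

\begin{defi}
A \textbf{gluing} is a smooth bundle $N\to\B$ with one-dimensional fibres and a smooth projective structure on $N$, together with isomorphisms of projective manifolds $N|_{\HH_\pm}\simeq\eH_\pm$ that cover the identity.
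\end{defi}

\begin{theo}\label{thm:glue}
A gluing exists if and only if there is a section $m_0$ of $V|_\B$ such that
\begin{equation}\label{criterion}
m_0=m\ \text{ on }\HH_0,\qquad \nabla m_0\ \text{ vanishes to infinite order along }\HH_0 .
\end{equation}
In this case there is a canonical gluing $\eH=\eH_-\sqcup\eH_0\sqcup\eH_+$. Its holonomy reduces to $\R^n\rtimes O(p,q)$. The Carrollian connections of $\eH_\pm$ are projectively compact of order $2$, with projective boundary $\eH_0$.

The condition holds for every projectively compact metric. If $V|_\B$ is flat, in particular if $n\leq4$, it holds if and only if $m$ is parallel along $\HH_0$.
\end{theo}
\begin{proof}
\emph{Sufficiency.} Put $w_0=-\frac12\log|\ell|\;m_0$ on $\HH_\pm$. By \eqref{beta},
\[
\beta':=\beta+\nabla w_0=\upsilon^\rho+\frac{m-m_0}{2\ell}\,d\ell-\tfrac12\log|\ell|\;\nabla m_0 .
\]
By \eqref{criterion}, $\beta'$ is smooth on all of $\B$. Since $g(Rw_0,X)=-g(w_0,RX)=0$, it satisfies \eqref{torsion} on $\HH_\pm$, and hence everywhere. Let $\eH$ be the projective manifold defined by $E_{\beta'}$. The map $G_{w_0}$ identifies $\eH_\pm$ with its restrictions, so it is a gluing. The holonomy reduction is that of \eqref{Ebeta}.

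Replacing $\rho$ by $e^f\rho$ changes $w_0$ by $-fm_0$. Two choices of $m_0$ agree to infinite order along $\HH_0$, so they also change $w_0$ by a smooth section. A change of position field is given by a smooth section too. The corresponding maps $G_w$ are smooth across $\HH_0$, and they identify the results of all choices.

The Carrollian connection is the scale of $|\ell|^{-1/2}(u,X)$. Adding $d\ell/2\ell$ to it gives the scale of $(u,X)$, which is smooth on $\eH$. As $\ell$ is a defining function for $\eH_0$, this is projective compactness of order $2$.

\emph{Necessity.} Take coordinates $(\ell,y')$ on a tubular neighbourhood of $\HH_0$ in $\B$. Let $m_0$ be the extension of $m|_{\HH_0}$ that is parallel along $\partial_\ell$, cut off away from $\HH_0$. Suppose that $N$ is a gluing, and pull back its tractor bundle by a local section of $N$ near a point of $\HH_0$. We obtain a smooth bundle with connection $E'$, isomorphic to $E_\beta$ over $\{\ell>0\}$.

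The section $I$ and the projection $E'\to V$ are parallel on $\{\ell>0\}$. By parallel transport along $\partial_\ell$ they extend smoothly to $\{\ell\geq0\}$, where they form an exact sequence. A smooth splitting of this sequence writes $E'$ as $E_{\beta''}$, with $\beta''$ smooth on $\{\ell\geq0\}$. Comparing the two splittings gives $\beta''=\beta+\nabla w$ for some section $w$ over $\{\ell>0\}$.

Put $w_1=w+\frac12\log\ell\;m_0$. Then
\[
\nabla_\ell w_1=(\beta''-\upsilon^\rho)(\partial_\ell)-\frac{m-m_0}{2\ell}
\]
is smooth on $\{\ell\geq0\}$, and therefore so is $w_1$. In the other directions,
\[
\tfrac12\log\ell\;\nabla_{y'}m_0=\nabla_{y'}w_1-(\beta''-\upsilon^\rho)(\partial_{y'})
\]
is smooth on $\{\ell\geq0\}$. This forces $\nabla_{y'}m_0$ to vanish to infinite order at $\ell=0$.

\emph{Special cases.} If $\pg$ is projectively compact, take $m_0=0$ by Proposition \ref{prop:bulk}. If $V|_\B$ is flat, a section that is parallel along $\HH_0$ extends to a parallel section on a tubular neighbourhood.
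\end{proof}

\subsection{Four-dimensional spacetimes}

Suppose that $V|_\B$ is flat. A local parallel frame identifies $V$ with $\R^{p,q}$, and $X$ identifies $\B$ locally with an open set of rays. The tractor $m$ becomes a vector field $m(z)$, homogeneous of degree $0$, whose derivative is $A$. Put $\mu(z)=\eta(m,z)$, which is homogeneous of degree $1$. The third point of Proposition \ref{prop:identities} then reads
\begin{equation}\label{wave}
m=\grad\mu,\qquad\Box\mu=0 .
\end{equation}

\begin{theo}\label{thm:four}
Let $\pg$ be Lorentzian and $n=4$. Then $m$ is parallel along every compact component $\Sigma$ of $\HH_0$. In particular, the canonical gluing exists whenever $\HH_0$ is compact.
\end{theo}
\begin{proof}
Write $\mathsf q=\eta(z,z)=-2z^+z^-+|\mathbf z|^2$ with $\mathbf z\in\R^2$. Work where $z^+>0$, and set $y=\mathbf z/z^+$. Expand
\[
\mu=z^+\phi_0(y)+\mathsf q\,(z^+)^{-1}\phi_1(y)+\mathsf q^2(z^+)^{-3}\phi_2(y)+O(\mathsf q^3).
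\]
For $f=(z^+)^a\phi(y)$ we have
\[
\Box(\mathsf q^jf)=\mathsf q^j(z^+)^{a-2}\Delta\phi+4j(j+1+a)\,\mathsf q^{j-1}f .
\]
The last coefficient vanishes for $(j,a)=(2,-3)$. Hence $\Box\mu=0$ implies
\begin{equation}\label{phi}
\Delta\phi_0+4\phi_1=0,\qquad\Delta\phi_1=0,\qquad\text{and so}\qquad\Delta^2\phi_0=0 .
\end{equation}

Let $\psi$ be a function on the null cone, homogeneous of degree $1$. Let $\mathcal D\psi$ be the trace-free part of the Hessian of a homogeneous extension of $\psi$, restricted to $z^\perp/\R z$. It does not depend on the extension, since the Hessian of $\mathsf qf$ restricts to $2f\eta$. For $\psi=z^+\phi(y)$ it equals $\partial_a\partial_b\phi-\frac12\delta_{ab}\Delta\phi$ on $z^+=1$.

The product $\langle\mathcal D\psi,\mathcal D\psi'\rangle$ is homogeneous of degree $-2$, and the area element of a section of the cone has degree $2$. Together they define a density on $\Sigma$ that is independent of the parallel frame. Take a partition of unity $\chi_j$ on $\Sigma$ subordinate to charts as above. Integrating by parts in each chart gives
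\[
\int_\Sigma|\mathcal D\mu|^2=\sum_j\int\langle\mathcal D(\chi_j\mu),\mathcal D\mu\rangle=\frac12\sum_j\int\chi_j\,\phi_0\,\Delta^2\phi_0\,d^2y=0 .
\]
The metric on $z^\perp/\R z$ is positive definite, so $\mathcal D\mu=0$. Thus $\phi_0$ is locally a combination of $1$, $y^1$, $y^2$ and $|y|^2$. In other words, $\mu$ agrees on the cone with a linear function $\eta(m_0,z)$.

The difference $\mu-\eta(m_0,z)$ also solves the wave equation. For it $\phi_0=0$, and so $\phi_1=0$ by \eqref{phi}. Its gradient $m-m_0$ therefore vanishes on the cone.
\end{proof}

\begin{rema}
The equation $\Delta^2\phi_0=0$ is the fourth-order obstruction to harmonic extension off the cone, familiar from \cite{GJMS}. For the round sphere, the corresponding behaviour of the mass aspect is known from mode expansions on the hyperboloid; see for instance \cite{Tro}.
\end{rema}

\subsection{Examples}\label{ssec:examples}

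Let $\pg=\eta+\gamma$ be Ricci flat, where the Cartesian components of $\gamma$ are smooth on an open subset of the radial compactification of $\R^n$ and vanish on its boundary. Then $\pg$ is projectively pre-compact, and $x=z^a\partial_a$ is a position field. We have $\upsilon=-\Gamma^a_{bc}z^bdz^c\,\partial_a$, so $m$ is the boundary value of $\Gamma^a_{bc}z^bz^c\,\partial_a$. If $\gamma_1$ is the part of $\gamma$ that is homogeneous of degree $-1$, this gives
\[
\mu=-\tfrac12\gamma_1(z,z).
\]
Below $n=4$, $z=(t,\vec z)$ and $r=|\vec z|$. We remove from the boundary the two points where $r/t=0$.

\paragraph{Kerr.} In outgoing Kerr--Schild coordinates, $\gamma_1=\frac{2\mathsf M}{r}(dt-dr)^2$, where $\mathsf M$ is the mass. So $\mu=-\mathsf M(t-r)^2/r$. Then $m=0$ on the future component of $\HH_0$, and $m=-4\mathsf M\partial_t$ on the past one. The canonical gluing exists, although the metric is not projectively compact.

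\paragraph{A metric with no gluing.} In cylindrical coordinates $(\varpi,\varphi,z^3)$, Weyl's static metric
\[
-e^{2U}dt^2+e^{-2U}\Big(e^{2\kappa}\big(d\varpi^2+(dz^3)^2\big)+\varpi^2d\varphi^2\Big)
\]
is Ricci flat when $U$ is axisymmetric and harmonic and $\kappa$ is a primitive of the closed form $\varpi(U_\varpi^2-U_3^2)\,d\varpi+2\varpi U_\varpi U_3\,dz^3$ \cite[Chapter 20]{SKMHH}. Away from the axis, take
\[
U=r^{-1}\operatorname{artanh}(z^3/r).
\]
We may choose $\kappa$ homogeneous of degree $-2$, so the metric is of the above type. Here $\gamma_1=-2U(dt^2+d\vec z^{\,2})$ and $\mu=U(t^2+r^2)$. On $t=r$ we find $\partial_t\mu=2\operatorname{artanh}(z^3/r)$, which is not constant. By Theorem \ref{thm:glue} no gluing exists. Compactness is therefore needed in Theorem \ref{thm:four}.

\paragraph{A projectively compact metric.} The dipole $U=z^3/r^3$, with $\kappa=0$ on the axis, has $\gamma_1=0$. It is projectively compact and not flat, and $\HH_0$ consists of two spheres.

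\section{Conformal null infinity}\label{sec:penrose}

Assume that $\HH_0\neq\emptyset$. Consider the set of null lines in $\widetilde M$,
\[
\Q=\{\Phi(\widetilde X,\widetilde X)=0\}=\{2u\rho+g(Y,Y)=0\}.
\]
The projection $\pi$ identifies $\Q\cap\{\rho>0\}$ with $\Mint$. Near $\HH_0$, the functions $\rho$ and $g(Y,Y)$ can be completed by functions $y'$ to a chart on $M$. So $\Q$ is a smooth manifold with boundary, with charts $(\rho,u,y')$, and $\partial\Q=\widetilde M|_{\HH_0}$.

The manifold $\Q$ is an open part of the blow-up of $M$ along $\HH_0$, which is used in \cite{BVW} to define radiation fields. The idea that the null lines of a parallel tractor metric carry a conformal structure is taken from \cite{CGH}.

\begin{theo}\label{thm:penrose}
The tensor $\rho^2\pg$ extends smoothly to $\Q$ if and only if $m=0$ on $\HH_0$. In this case:
\begin{enumerate}
\item The extension is non-degenerate, so $\Q$ is a conformal completion of $(\Mint,\pg)$. Its boundary $\scri$ is null and equals $\eH_0$. The generators of $\scri$ are the fibres of $\eH_0\to\HH_0$.
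\item The conformal tractor bundle of $\Q$ is $\pi^*\Tscr$. Along $\scri$, the subbundle $I^\perp$ with its connection is the restriction of the projective tractor bundle of $\eH$.
\end{enumerate}
\end{theo}
\begin{proof}
On the interior of $\Q$ we have $\rho^{-1}\widetilde X=(-\frac12g(x,x),x,1)$, whose derivative is $(-g(\theta,x),\theta,0)$. Since $\widetilde X$ is null,
\begin{equation}\label{conformal}
\rho^2\pg=\Phi(\nabla\widetilde X,\nabla\widetilde X)=2\,d\rho\,\big(du-g(\upsilon,Y)\big)+g\big(\nabla Y+\rho\upsilon,\nabla Y+\rho\upsilon\big).
\end{equation}
By \eqref{pole}, the only term that can be singular is $-2\rho^{-1}g(\tilde m,Y)\,d\rho^2$. So \eqref{conformal} is smooth if and only if $g(m,X)=0$ on $\HH_0$.

Suppose this holds. Differentiating along $\xi\in T\HH_0$ and using $g(\nabla m,X)=0$ gives $g(m,\nabla_\xi X)=0$. The vectors $X$ and $\nabla_\xi X$ span $X^\perp$, so $m=cX$ on $\HH_0$. The endomorphism $A$ annihilates $X$, takes values in $X^\perp$, and acts as $c$ on $X^\perp/\R X$. Hence $0=\tr A=(n-2)c$, and $m=0$ on $\HH_0$.

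Now let $m=0$ on $\HH_0$. We may take $m_0=0$ in Theorem \ref{thm:glue}, so that $\eH=\widetilde M|_\B$ and $\eH_0=\partial\Q$. Locally $\tilde m=g(Y,Y)m_1+\rho m_2$ with $m_1$ and $m_2$ smooth. On $\Q$ this gives
\[
\upsilon=(m_2-2um_1)\,d\rho+\pi^*\upsilon_0 ,
\]
so the connection \eqref{connection} pulls back to a smooth connection on $\Q$.

At a boundary point, $\nabla\widetilde X$ sends $\partial_u$, $\partial_{y'}$ and $\partial_\rho$ to $I$, $(*,\nabla_{y'}X,0)$ and $(*,*,1)$ respectively. These are independent modulo $\widetilde X=(u,X,0)$. So $\nabla\widetilde X$ is an isomorphism from $T\Q$ onto $\widetilde X^\perp/\R\widetilde X$, and \eqref{conformal} is non-degenerate. Since $I$ is null and orthogonal to the images of $\partial_u$ and $\partial_{y'}$, the boundary is null and generated by $\partial_u$.

We saw in Section \ref{sec:extended} that $\pi^*\Tscr$ is the conformal tractor bundle over the interior. The identification is parallel and both connections are smooth, so it extends to $\Q$. Finally, $\upsilon$ and the form $\beta$ of \eqref{beta} both pull back to $\pi^*\upsilon^\rho$ on $\partial\Q$. On $I^\perp=\{s=0\}$, the connections \eqref{connection} and \eqref{Ebeta} therefore agree.
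\end{proof}

The theorem applies to every projectively compact metric. Applied near the future component of $\HH_0$, it also gives future null infinity of Kerr. If \eqref{criterion} holds but $m$ is non-zero on $\HH_0$, a conformal completion would require a logarithmic change of the smooth structure of $M$, which we do not study.

\begin{rema}\label{rem:radiation}
The tractor curvature of a geometry of the form \eqref{carroll} is annihilated by $\partial_u$. By continuity, the same holds along the middle hypersurface of any smooth gluing of two such geometries. In dimension four, the components of the curvature of $I^\perp$ along the generators of $\scri$ measure gravitational radiation \cite{Her}. So no smooth gluing induces the connection of a radiating spacetime, whatever regularity is assumed in the interior.
\end{rema}

\section{Rigidity}\label{sec:rigidity}

In this section $\pg$ is Lorentzian. We consider the following hypothesis.
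\begin{itemize}
\item[(H)] Some component $\I$ of $\HH_-$ has compact closure, is simply connected, and has constant curvature.
\end{itemize}
By \eqref{carroll} and Proposition \ref{prop:identities}, constant curvature is equivalent to flatness of $V|_\I$, and it is automatic if $n\leq4$. The next lemma shows that $\I$ is then hyperbolic space. Both lemmas below are proved in Appendix \ref{app}.

\begin{lemm}\label{lem:coordinates}
Let $K$ be either $\overline\I$, with $\I$ as in (H), or a compact, simply connected, projectively flat component of $\B$. Let $\mathsf e_a$ be an orthonormal frame of $V$ near $K$ which is parallel along $K$, and let $z^a$ be the components of a position field.

Then $z$ identifies a neighbourhood of $K$ with an open subset of the radial compactification of Minkowski space. The image of $K$ is the closed ball of future (or past) causal rays in the first case, and the whole sphere in the second. The components of $\gamma=\pg-\eta$ in these coordinates are smooth and vanish on $K$.
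\end{lemm}

\begin{lemm}\label{lem:energy}
Let $(t,\vec z)$ be coordinates in which the Ricci flat metric $\pg$ is uniformly close to $\eta$. Let $\Omega=\{|\vec z|\leq b(t)\}$, where $b$ is increasing and the hypersurface $|\vec z|=b(t)$ is spacelike. Write $\Omega_t$ for its slices. Then there is a function $\mathcal E(t)$, uniformly comparable to $\int_{\Omega_t}\sum|R_{abcd}|^2$, such that
\[
\mathcal E'(t)\geq-C\,\big(\sup\nolimits_{\Omega_t}|\partial\pg|\big)\,\mathcal E(t).
\]
In particular, if $R$ vanishes on a piece of spacelike hypersurface, then it vanishes near that piece.
\end{lemm}

\subsection{Flatness near timelike infinity}

\begin{theo}\label{thm:flat}
If (H) holds, then $\pg$ is flat in a neighbourhood of $\overline\I$.
\end{theo}
\begin{proof}
Use the coordinates $z=(t,\vec z)$ of Lemma \ref{lem:coordinates}, with $t>0$. The components of $\gamma$ and $R$ are smooth functions of $(1/t,\vec z/t)$, and $R=O(t^{-2})$.

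\emph{Step 1: $R$ vanishes to infinite order on $\overline\I$.} Suppose that $R=t^{-j}R^{(j)}(\vec z/t)+O(t^{-j-1})$ on the cone $\mathcal C=\{t>0,\ |\vec z|\leq t\}$, for some $j\geq2$. On $\mathcal C$ we have $\gamma=O(t^{-1})$ and $\partial\gamma=O(t^{-2})$. Consider the identities
\[
\nabla_{[e}R_{ab]cd}=0,\qquad\nabla^aR_{abcd}=0 .
\]
Their leading terms say that, for fixed $c$ and $d$, the two-form $F_{ab}=t^{-j}R^{(j)}_{abcd}$ solves the flat Maxwell equations. It is smooth on $\mathcal C$ and homogeneous of degree $-j$.

Each derivative $\partial^\alpha F$ is again a Maxwell field, smooth on $\mathcal C$. Its energy in $\{|\vec z|\leq t\}$ is non-decreasing in $t$, because energy can only enter a future light cone. By homogeneity, this energy is a constant times $t^{\,n-1-2j-2|\alpha|}$. It therefore vanishes for $|\alpha|$ large. So $F$ is a polynomial, and being homogeneous of negative degree, it is zero.

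By induction, all Taylor coefficients of $R$ in $1/t$ vanish on the closed ball $|\vec z/t|\leq1$. So do their derivatives.

\emph{Step 2: backward uniqueness.} The boundary value of $\gamma$ is smooth and vanishes on the closed ball. Hence, near $\overline\I$,
\[
|\gamma|\leq C\big(t^{-1}+(|\vec z|/t-1)_+^2\big),\qquad|\partial\gamma|\leq C/t .
\]
Consider the region
\[
\Omega=\big\{t\geq t_0,\ |\vec z|\leq t+\varepsilon\sqrt{t_0t}\,\big\}.
\]
Its lateral boundary has conormal $d|\vec z|-(1+\delta)dt$, where $\delta=\frac\varepsilon2\sqrt{t_0/t}$. The squared norm of this conormal is at most $-2\delta+C'(t^{-1}+\delta^2)$. We have $\delta\leq\varepsilon/2$ and $t^{-1}\leq2\delta/(\varepsilon t_0)$. So we can fix $\varepsilon$ small, and then $T$ large, such that the lateral boundary is spacelike for every $t_0\geq T$.

By Lemma \ref{lem:energy}, $t^{C''}\mathcal E(t)$ is non-decreasing for some constant $C''$. In the coordinates $(1/t,\vec z/t)$, points of $\Omega$ lie within $O(t^{-1/2})$ of $\overline\I$. By Step 1, $\mathcal E(t)$ decays faster than any power of $t$. Hence $\mathcal E=0$. Letting $t_0$ vary, we find that $R=0$ on $\{t>T,\ |\vec z|<(1+\varepsilon)t\}$.
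\end{proof}

\begin{rema}
Neither topological assumption in (H) can be dropped. In the Kerr and dipole metrics of Section \ref{ssec:examples}, only one point is missing from each component of timelike infinity. If $S$ is a closed hyperbolic surface, the Ricci flat metric
\[
-(1+2/t)^{-1}dt^2+(1+2/t)\,ds^2+t^2g_S
\]
is projectively pre-compact, with boundary coordinates $1/t$ and $s/t$. Its timelike infinity $S\times(-1,1)$ has compact closure and constant curvature, but the metric is nowhere flat.
\end{rema}

\subsection{Characterisation of Minkowski space}

\begin{theo}\label{thm:mink}
Suppose that one of the following holds:
\begin{enumerate}
\item (H) holds and $\pg$ is timelike geodesically complete;
\item $M$ is compact, and each component of $\B$ is simply connected and projectively flat (the latter is automatic if $n\leq4$).
\end{enumerate}
Then $(\Mint,\pg)$ is isometric to Minkowski space $\mathbb M^n$.
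\end{theo}
\begin{proof}
We use only (H) and the following property:
\begin{itemize}
\item[$(*)$] every timelike geodesic defined on a bounded interval has, at each end, an accumulation point in $\Mint$.
\end{itemize}

\emph{Step 1: both cases imply (H) and $(*)$.} This is clear in the first case. In the second, Lemma \ref{lem:coordinates} gives (H). It also gives coordinates near each boundary component in which the Christoffel symbols are $O(|z|^{-2})$, where $|\cdot|$ is the Euclidean norm.

A geodesic without accumulation point in $\Mint$ eventually stays in one such chart, with $|z|\to\infty$. Let $\sigma$ be its Euclidean arclength, which tends to infinity, and let $\nu=dz/d\sigma$. The geodesic equation gives
\[
\frac{d\nu}{d\sigma}=O(|z|^{-2}),\qquad\frac{d}{d\sigma}\log|\dot z|=O(|z|^{-2}).
\]
So $\frac{d}{d\sigma}(z\cdot\nu)\geq\frac12$ eventually, and $|z|\geq\sigma/2-C$. It follows that the speed $|\dot z|$ is bounded. The affine parameter is therefore unbounded, which proves $(*)$.

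\emph{Step 2: an embedded cone.} By Theorem \ref{thm:flat}, we may choose the frame of Lemma \ref{lem:coordinates} to be parallel on a whole neighbourhood of $\overline\I$. Then $\theta^a=dz^a+\upsilon^a$ is closed, so it equals $dw^a$ for inertial coordinates $w^a$. By \eqref{pole}, $|d(w-z)|=O(1/t)$, so $w-z=O(\log t)$. For $T$ large and $\varepsilon$ small, $w$ is thus injective on the convex set $\{t>T,\ |\vec z|<(1+\varepsilon)t\}$. Its image contains a set
\[
U=\{w^0>T',\ |\vec w|<(1+\varepsilon')w^0\},\qquad\varepsilon'>0 .
\]
We obtain an isometric embedding $\Psi:U\to\Mint$.

If $\pg$ is not time-orientable, we lift $\Psi$ to the time-oriented double cover, where $(*)$ still holds. The argument below shows that this cover is $\mathbb M^n$. This is a contradiction, since an isometric involution of $\mathbb M^n$ has a fixed point. So we may assume that $\pg$ is time-oriented and that $\Psi$ preserves the time orientation.

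Extend $\Psi$ by prolonging each geodesic $w^0\mapsto\Psi(w^0,\vec w)$ as far as possible to the past. This gives a smooth map on an open set $\mathcal O\subset\mathbb M^n$. Let $\mathcal G\subset\mathcal O$ be the open set of points near which $\Psi$ is a local isometry. Fix $0<\delta<\varepsilon'$, and put
\[
\mathcal F_s=\Big\{w^0>s+(1+\delta)^{-1}\sqrt{1+|\vec w|^2}\Big\}.
\]
These are convex future sets with spacelike boundaries, and they exhaust $\mathbb M^n$. Each set $\overline{\mathcal F_s}\setminus U$ is compact, and $\mathcal F_s\subset U$ for $s$ large.

\emph{Step 3: if $\mathcal F_s\subset\mathcal G$, then $\Psi$ is injective on $\mathcal F_s$.} Suppose that $\Psi(a)=\Psi(b)$. Then $\Lambda=d\Psi_b^{-1}d\Psi_a$ is an orthochronous Lorentz transformation. For $v$ future timelike and $\tau\geq0$, we have $\Psi(a+\tau v)=\Psi(b+\tau\Lambda v)$. For $\tau$ large both points lie in $U$, so they coincide. Hence $a=b$.

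\emph{Step 4: if $\mathcal F_s\subset\mathcal G$, then $\partial\mathcal F_s\subset\mathcal G$.} Let $a\in\partial\mathcal F_s$. By $(*)$, there are points $a_j=a+\tau_j\partial_0$ with $\tau_j\downarrow0$ such that $\Psi(a_j)$ converges to some $o\in\Mint$. Choose $o'$ in the timelike future of $o$, inside a convex normal neighbourhood of $o$.

For $j$ large, the short geodesic from $\Psi(a_j)$ to $o'$ is future timelike. It is therefore the image of a segment in $\mathcal F_s$ starting at $a_j$. By Step 3, the endpoint $b$ of this segment does not depend on $j$. Thus $\exp_{o'}^{-1}\Psi(a_j)=d\Psi_b(a_j-b)$, and in the limit $\exp_{o'}^{-1}o=d\Psi_b(a-b)$. So the map
\[
w\mapsto\exp_{o'}d\Psi_b(w-b)
\]
is defined and smooth near $a$. It agrees with $\Psi$ on $\mathcal F_s$ by convexity. The vertical geodesic therefore has an endpoint, and $a\in\mathcal O$.

By continuity, $d\Psi_a$ is a linear isometry. So $\Psi^*\pg$ is a Ricci flat metric near $a$, and it is flat on $\overline{\mathcal F_s}$. By Lemma \ref{lem:energy} it is flat near $a$. Hence $\Psi|_{\mathcal F_s}$ extends near $a$ as a local isometry. This extension sends vertical lines to geodesics, so it equals $\Psi$, and $a\in\mathcal G$.

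\emph{Step 5: conclusion.} Suppose that there is a least $s$ with $\mathcal F_s\subset\mathcal G$. The set $\overline{\mathcal F_{s-1}}\setminus\mathcal G$ is compact, and by Step 4 it is disjoint from $\overline{\mathcal F_s}$. This contradicts the minimality of $s$. So $\Psi$ is a local isometry on all of $\mathbb M^n$, and it is injective by Step 3. A local isometry from a geodesically complete manifold to a connected one is a covering map \cite[Chapter 7]{ON}. Hence $\Psi$ is an isometry.
\end{proof}

To conclude, we note one limitation. For $n\geq5$, timelike infinity is Einstein but need not have constant curvature. Theorem \ref{thm:glue} covers this case, but we do not know whether Theorem \ref{thm:mink} remains true in it.

\appendix
\section{Proofs of Lemmas \ref{lem:coordinates} and \ref{lem:energy}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:coordinates}]
The bundle $V$ is flat on the simply connected set $K$, so such frames exist. By \eqref{dX}, the ray spanned by the components of $X$ defines a local diffeomorphism from $K$ to the sphere of rays. In the first case it sends $\I$ to timelike rays and $\partial\I$ to null rays. By compactness it is a covering of a closed ball in the first case, and of the sphere in the second. It is therefore a diffeomorphism onto this set.

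The functions $\rho z^a=Y^a$ are smooth. So $z$ extends to the smooth map $[Y^a:\rho]$ into the radial compactification. This map is injective on $K$ and a local diffeomorphism along $K$, hence a diffeomorphism near $K$.

Let $\omega$ be the connection form of the frame. Then $dz^a=\theta^a-\upsilon^a-\omega^a{}_bz^b$. Evaluate this on a section $\rho\xi$ of $V$, where $\xi$ is tangent to $\B$. The term $\upsilon(\rho\xi)$ is $O(\rho)$ by \eqref{pole}. The last term is $\omega^a{}_b(\xi)Y^b$, which is smooth and vanishes on $K$. Thus $dz^a(\mathsf e_b)-\delta^a_b$ is smooth and vanishes on $K$, and the same follows for $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
For fixed coordinate indices $c$ and $d$, let $F_{ab}=R_{abcd}$. The Bianchi identity and $\Ric=0$ give
\[
|dF|+|\operatorname{div}F|\leq C|\partial\pg|\,|R| .
\]
Let $\Theta$ be the sum over $c$ and $d$ of the Maxwell stress tensors $F_{ae}F_b{}^e-\frac14\pg_{ab}F_{ef}F^{ef}$. It satisfies the dominant energy condition, and the divergence of $\Theta(\partial_t,\cdot)$ is bounded by $C|\partial\pg||R|^2$. Put
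\[
\mathcal E(t)=\int_{\Omega_t}\Theta(\partial_t,\mathbf n),
\]
where $\mathbf n$ is the future unit normal of the slice. This is comparable to $\int_{\Omega_t}|R|^2$.

Apply the divergence theorem between two slices. The lateral boundary is spacelike and $\Omega$ lies to its future, so the flux through it can only increase $\mathcal E$. This gives the inequality.

For the last statement, choose coordinates near a point in which the hypersurface is $\{t=0\}$ and $\pg$ is close to $\eta$. Take $b(t)=\epsilon+2t$ on $[-\epsilon/2,0]$, with $\epsilon$ small. Since $\mathcal E(0)=0$, Gr\"onwall's inequality gives $\mathcal E=0$ for $t\leq0$. Reversing time treats $t\geq0$.
\end{proof}

\end{document}
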